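# The $p^n$-torsion of elliptic curves over $\mathbb Q_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime power $p^n\ge16$ we determine exactly when two elliptic curves over $\mathbb Q_p$ with potentially good reduction have isomorphic $p^n$-torsion. For $p=2$ we list the resulting $125\cdot2^n+16n+44$ Galois modules. In the limit this classifies the integral Tate modules.

## 1. Introduction

Let $p$ be a prime, $G$ the absolute Galois group of $\mathbb Q_p$, and $E/\mathbb Q_p$ an elliptic curve with potentially good reduction. The rational Tate modules $V_p(E)$ were classified by Volkov [Vo] for $p\ge5$, by Bosco [Bos] for $p=3$, and by Castro-Moreno and Freitas [CF] for $p=2$. Each answer is a finite list of unfiltered modules together with their filtrations. These lists do not describe the lattice $T_p(E)$, nor do they say when two curves have the same $p^n$-torsion. Here we refine them to classifications of $E[p^n]$ and $T_p(E)$.

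The module $E[p^n]$ is locally constant in families [Ki], and the problem is to find exactly where it is constant. If good reduction is attained with ramification index less than $p-1$, Raynaud's theorem [Ra] turns this into a question on group schemes. Studnia [St, Corollary 4.36] answers that question for certain supersingular curves. For $p>7$, Bisatt, Furio and Lombardo [BFL] find the largest $n$ for which a curve with non-split Cartan image is congruent modulo $p^n$ to the nearby CM curve, provided $n<p^2-1$. The tame case is also related to Savitt's deformation rings [Sa], and the fields $\mathbb Q_p(E[p])$ are studied in [OY]. For $p=2,3$ the ramification is wild, and the general substitutes for Raynaud's theorem [Bon, VZ] lose a power of $p$.

Normalise the valuation by $v(p)=1$. Given $E$ and $E'$, choose a finite Galois extension $L/\mathbb Q_p$ over which both have good reduction. Let $d(E,E')\in[0,\infty]$ be the supremum of $v(\mathfrak a)$ over the ideals $\mathfrak a\subset\mathcal O_L$ modulo which their $p$-divisible groups are $\mathrm{Gal}(L/\mathbb Q_p)$-equivariantly isomorphic. If $d>0$, the unfiltered modules are isomorphic. By [Ta], $d=\infty$ if and only if $T_p(E)\simeq T_p(E')$.

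Let $h$ be the minimum of $p/(p+1)$ and the valuation of the Hasse invariant of a good model of $E$, and put
$$c(E)=\frac{1-2h}{p-1}.$$
Write $a\sim b$ if $a/b$ is a square in $\mathbb Q_2$. Put $\varepsilon(E)=1$ if $p=2$ and
$$\Delta\sim5,\ v(j)\in\{2,4,6\}\qquad\text{or}\qquad\Delta\sim-5,\ v(j-1728)\in\{2,8\},$$
and $\varepsilon(E)=0$ in all other cases.

**Theorem 1.1.** *Let $E,E'/\mathbb Q_p$ have potentially good reduction and let $p^n\ge16$. Then $E[p^n]\simeq E'[p^n]$ as $G$-modules if and only if*
$$d(E,E')>n+c(E)-\varepsilon(E).$$

In particular, among these curves $E[p^n]$ determines the Weil–Deligne representation. The bound $16$ cannot be lowered to include the preceding prime power: the canonical lifts of curves over $\mathbb F_{13}$ with traces $6$ and $-7$ have isomorphic $13$-torsion and $d=0$. We do not treat the levels $p^n\le13$.

For $p=2$ we make the criterion explicit. Let $e$ denote the semistability defect.

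**Theorem 1.2.** *Let $n\ge4$. The curves $E/\mathbb Q_2$ with potentially good reduction give exactly $125\cdot2^n+16n+44$ modules $E[2^n]$, in three disjoint families.*

1. *The potentially ordinary curves give $16(n+1)$ modules.*
2. *The potentially supersingular curves with $e\le2$ or $j\equiv64\pmod{512}$ give $28$ modules.*
3. *Every other curve has a unique equation in Table 1. Two such curves have isomorphic $2^n$-torsion if and only if, after possibly replacing one by a $3$-isogenous curve, their equations differ only in $a$ and satisfy the stated congruence.*

| $v(j)$ | Equation | Congruence | Number of modules divided by $2^n$ |
|---|---|---|---|
| $1,2,3,4,5$ | $Dy^2=(x-1)(x^2-a)$, $v(a)=6-v(j)$ | $v(a-a')>n-\varepsilon+1+v(a)$ | $16,12,16,10,16$ |
| $6$ | $y^2=x(x^2+ax+b)$, $v(a)>1+v(b)/2$ | $v(a-a')>n-\varepsilon+1+v(b)/2$ | $25$ |
| $7,\ \ge8$ | $Dy^2=x^3+ax+b$, $b\in\{1,2,4\}$ | $v(a-a')>n+2v(b)/3$ | $8,\ 22$ |

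*Table 1. Here $D$ runs over representatives of $\mathbb Q_2^\times/\mathbb Q_2^{\times2}$, and in the second row $b$ runs over representatives of $\mathbb Q_2^\times/\mathbb Q_2^{\times4}$.*

Letting $n\to\infty$, two curves in (3) have isomorphic $T_2$ if and only if they are isomorphic or $3$-isogenous. Lemma 7.1 groups the lattices according to the rational representations of [CF].

In §2 we collect background. In §3 we compare the Tate modules of nearby curves by means of a Kummer class. Potentially ordinary curves are treated in §4, and potentially supersingular curves with $p\ge5$, $p=3$ and $p=2$ in §5–§7. Theorem 1.2 is proved in §8.

## 2. Background

### 2.1. Notation

Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{\mathbb C_p}$ and $\chi$ the cyclotomic character. Put $U=1+\mathfrak m$ and $U_0=\{x: v(x-1)>1/(p-1)\}$. We write $T=T_p(E)$, with action $\rho$. Primes denote the same objects for $E'$. The *multiplier* $m$ of an isomorphism $E[N]\to E'[N]$ is the power to which it raises the Weil pairing.

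The valuation of a linear map from a lattice to $\mathbb C_p$ is the least valuation of its values. We say that $a$ equals $b$ *to precision* $r$ if $v(a-b)\ge v(a)+r$. We use the sharp Ax–Sen–Tate theorem [LB, Théorème 1.7]:

**(AS)** *If $K/\mathbb Q_p$ is finite and $a\in\mathbb C_p^\times$ is $G_K$-invariant to precision $r$, then $a$ equals an element of $K$ to precision $r-1/(p-1)$.*

### 2.2. The Lubin–Tate disc

Let $E$ be potentially supersingular. Let $F_u$ be the universal deformation [LT] of its reduced formal group $\bar F/\overline{\mathbb F}_p$, with $[p]_u(X)\equiv uX^p\pmod{p,X^{p+1}}$. The group $G$ acts semilinearly on $\bar F$, hence by isometries on the disc $u\in\mathfrak m$. The curve $E$ gives a fixed point $u$. By Serre–Tate theory and descent, every fixed point comes from an elliptic curve over $\mathbb Q_p$.

A *marking* of $(E,E')$ is an equivariant isomorphism $\iota:\bar F\to\bar F'$. It places $E'$ at a point $u'$ of the same disc. Put $d_\iota=v(u-u')$, so that $d(E,E')=\sup_\iota d_\iota$. The *depth* $g$ of $\iota$ is the largest integer less than $d_\iota-c(E)$, or $\infty$ if $u=u'$.

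We recall from [Ka1, §3.10] that the points of order $p$ have valuation $r_0=(1-h)/(p-1)$ or $h/(p^2-p)$. If $h<p/(p+1)$, the former generate the canonical subgroup, and we denote the quotient by $E_1$. Otherwise we call all of them non-canonical. A non-canonical quotient has invariant $h/p$. The logarithm is an isometric automorphism of the disc $v(X)>r_0$.

**Lemma 2.1.** *If $h\le1/2$, a marking $\iota$ of $(E,E')$ of depth at least $1$ induces a marking of $(E_1,E_1')$ with distance $d_\iota+1-2h$.*

*Proof.* Transport $\iota$ by Frobenius. The deformation ring of the Frobenius isogeny is $W(\overline{\mathbb F}_p)[[x,y]]/(xy-p)$ by [DR, VI.6]. Modulo $p$, the parameters of source and target are $A(x)+B(y^p)$ and $A_1(y)+B_1(x^p)$, with $A,A_1$ invertible under composition. Our points have $v(x)=v(x')=h$, so $v(y-y')=v(x-x')+1-2h$. Hence $v(x-x')=d_\iota$. Finally $v(x^p-x'^p)\ge\min(pd_\iota,d_\iota+1)>v(y-y')$. ∎

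### 2.3. The Hodge–Tate map

Let $\log_E$ be the logarithm attached to a rational differential. By duality, $y\in T$ defines a homomorphism $\chi_y:F_u\to\widehat{\mathbb G}_m$, and $\log\chi_y=\eta(y)\log_E$. The map $\eta$ spans $\mathrm{Hom}_G(T,\mathbb C_p)$ by [Ta].

Suppose $y$ is non-canonical modulo $p$. The nonzero zeros of $\chi_y-1$ have valuation at most $r_0$. At a point of order $p$ and valuation $r_0$ independent of $y$, the value of $\chi_y$ is a primitive $p$-th root of unity. Hence the linear coefficient of $\chi_y$ has valuation $1/(p-1)-r_0$, the disc $v(X)>r_0$ maps into $U_0$, and
$$v(\eta)=\frac{v(\Delta)}{12}+\frac h{p-1}.$$

**Lemma 2.2.** *Let $E,E'$ be potentially supersingular with $E[p^n]\simeq E'[p^n]$. Suppose $p\ge5$ and $n\ge2$, or $p=3$ and $n\ge3$. Then $v(\eta)\equiv v(\eta')\pmod{\mathbb Z}$.*

*Proof.* Lift the isomorphism to a linear map $\phi:T\to T'$. Let $W$ be the value of $\eta\wedge\eta'\phi$ on a basis, and put $w=v(W)-v(\eta)-v(\eta')$. Then $\sigma W=\chi(\sigma)W$ to precision $n-w$.

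Suppose $n-w\ge1+2/(p-1)$. By (AS), $W$ equals some $W_0\in K=\mathbb Q_p(\mu_{p^2})$ to precision $1+1/(p-1)$. For $\chi(\sigma)=1+p$ we get $\sigma W_0/W_0\in(1+p)(1+p\varpi\mathcal O_K)$, where $\varpi=\zeta_p-1$. The trace of $\mathcal O_K$ to $\mathbb Q_p(\mu_p)$ is divisible by $p$. Taking norms therefore gives $1\equiv1+p^2\pmod{p^2\varpi}$, which is false.

Thus $w>n-1-2/(p-1)\ge1/(p-1)$. So $\eta'\phi=\lambda\eta$ to a precision greater than $1/(p-1)$, for some $\lambda\in\mathbb C_p$. This $\lambda$ is $G$-invariant to such a precision, and (AS) gives $v(\lambda)\in\mathbb Z$. ∎

### 2.4. Modular units

We use the coordinates $w=2^8q\prod(1+q^i)^{24}$ on $X_0(2)$ and $t=3^6q\prod(1+q^i+q^{2i})^{12}$ on $X_0(3)$. They satisfy
$$j=\frac{256(w+1)^3}w=\frac{(t+27)(t+3)^3}t=1728+\frac{(t^2+18t-27)^2}t .$$
For a given curve they are elements of the étale algebra of subgroups of order $2$, respectively $3$.

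**Lemma 2.3.** *Let $\phi:E[N]\to E'[N]$ be an isomorphism with multiplier $m$ over a field of characteristic $0$. If $N=2,3$, then $\Delta'/\Delta^m$ is an $N$-th power. If $N=8,16$, then $w'/w^m$ is an $(N/2)$-th power. If $N=9$, then $t'/t^m$ is a cube.*

*Proof.* Each of the roots $R=\Delta^{1/N},\,w^{2/N},\,t^{1/3}$ is an eta quotient of level $N$ with rational $q$-expansion. Let $\mathbf b$ be a basis of $E[N]$. A change of basis fixing the relevant subgroup multiplies $R(E,\mathbf b)$ by a power of the Weil pairing of $\mathbf b$, with exponent depending only on the matrix. Hence $R(E',\phi\mathbf b)/R(E,\mathbf b)^m$ is rational over the field of that subgroup. ∎

## 3. Comparing nearby curves

The following construction combines Drinfeld's rigidity argument [Ka2, §1] with Tate's duality [Ta].

**Proposition 3.1.** *Let $\iota$ be a marking of finite depth $g$ with $p^g\ge3$, and write $d=d_\iota$. Then $h'=h$, $v(\Delta')\equiv v(\Delta)\pmod{12}$ and $d\equiv v(\Delta)/6\pmod{\mathbb Z}$. In particular*
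$$s=d-g+\tfrac{2h}{p-1}\in\left(\tfrac1{p-1},\tfrac p{p-1}\right]$$
*depends only on $E$. There is a linear isomorphism $\psi:T\to T'$ with the following properties.*

*(a) Modulo $p^g$ it is equivariant with multiplier $1$, and it preserves canonical subgroups. We write $\psi^{-1}\rho'\psi=(1+p^g\kappa)\rho$.*

*(b) There is a $\mathbb Q_p$-multiple $\beta$ of $\eta\otimes\eta'\psi$ with $v(\beta)=s$ such that, for $i\le g$, the class of $\kappa$ in $H^1(G,\mathrm{End}\,E[p^i])=H^1(G,\mathrm{Hom}(T\otimes T,\mu_{p^i}))$ is the image of $\exp\beta$ under the connecting map of*
$$1\to\mu_{p^i}\to U/U_0\xrightarrow{p^i}U/U_0^{p^i}\to1.$$

*(c) If $e_1\in T$ generates the canonical subgroup modulo $p$, then $v(\eta(e_1))-v(\eta)$ is positive. It equals $(p-(p+1)h)/(p-1)$ if $h\ge1/p$. The same holds for $\eta'$.*

*(d) If $d-g+h/(p-1)\ge1/p$, then $\eta'\psi$ is a $\mathbb Q_p$-multiple of $\eta$ to precision $\min\left(g-\frac h{p-1},\,d-\frac1{p-1}\right)$.*

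*Proof.* Since $d>1+c(E)\ge h$, we have $h'=h$. Put $F=F_u$, $F'=F_{u'}$, $\nu=u'-u$ and $\tilde F=\varprojlim_{[p]}F(\mathfrak m)$. Reduction modulo $\nu$ gives an equivariant isomorphism $\tilde\iota:\tilde F\to\tilde F'$, namely $(P_i)\mapsto(\lim_l[p^l]_{u'}P_{i+l})$. For $x=(P_i)\in T$, let $f(x)$ be the zeroth component of $\tilde\iota x$.

Write $[p]_{u'}(X)-_{F'}[p]_u(X)=\nu\Theta(X)$. Modulo $p$, $\Theta$ is a series in $X^p$ beginning with $X^p$. Telescoping gives
$$\log_{F'}f(x)=\sum_{i\ge1}p^{i-1}\log_{F'}(\nu\Theta(P_i)).\tag{3.1}$$
So $v(f(x))=d+pv(P_1)$ if $pv(P_1)\le1$, and $v(f(x))>d+1$ otherwise. As $\log_{E'}f\in\mathbb Q_p\eta$, this proves (c) for $\eta$. The case of $\eta'$ is symmetric.

We have $v(f)=d+h/(p-1)>g+r_0$. Hence $f=p^gf_0$ for a unique equivariant $f_0$ with values in the disc $v(X)>r_0$. Choose a linear lift $\tilde f_0:T\to\tilde F'$ and put $\psi=\tilde\iota-p^g\tilde f_0$. It takes values in $T'$, and for $i\le g$ the $i$-th component of $\psi x$ is
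$$P_i'=(\tilde\iota x)_i-p^{g-i}f_0(x).$$
This is equivariant in $x$. As $v(P_1'-P_1)>r_0$, the map $\psi$ is bijective and preserves canonical subgroups. The point $P_g'$ is analytic in $u'$ on the disc $v(u'-u)>g+c(E)$, so Weil pairings are constant. This proves (a).

By construction $\psi\kappa_\sigma=\tilde f_0-\sigma\tilde f_0\sigma^{-1}$. Put $Q(x\otimes y)=\chi'_{\psi y}(\tilde f_0(x)_i)^{-1}$. Then $Q^{p^i}=\exp\beta$, where $\beta(x\otimes y)=-\log_{E'}f_0(x)\,\eta'(\psi y)$ has valuation $s$. Modulo $U_0$, the value of $\sigma Q/Q$ on $x\otimes y$ is the Weil pairing of $\kappa_\sigma x$ and $y$. This proves (b).

Write $\log_F=\omega\log_E$ and $\log_{F'}=\omega'\log_{E'}$. The actions of $G$ on the two tangent spaces agree modulo $\nu$. So $\omega'/\omega$ is invariant to precision $d>1/(p-1)$, and by (AS) it is rational to precision $d-1/(p-1)$. This gives the congruence for $v(\Delta')$. The one for $d$ follows from $s\equiv v(\eta)+v(\eta')$.

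For (d), put $\ell=\nu^{-1}\log_{F'}f$, and define $\ell'$ by exchanging the curves. Since $v(\log_{F'}z-z)\ge2v(z)-r_0$, (3.1) gives
$$\ell(x)\equiv\sum_{i\le g}p^{i-1}\Theta(P_i)\pmod{p^g}.$$
The same holds for $\ell'(\psi x)$ with $P_i'$ in place of $P_i$, because exchanging the curves changes $\Theta$ by an element of $\nu\cdot(p,X^p)$. By hypothesis $v(P_i'-P_i)\ge g-i+1/p$, so $v(\Theta(P_i')-\Theta(P_i))\ge g-i+1$. Thus $\ell'\psi\equiv\ell\pmod{p^g}$. Now $v(\ell)=h/(p-1)$, while $\nu\ell\in\mathbb Q_p\omega'\eta$ and $\nu\ell'\in\mathbb Q_p\omega\eta'$. This proves (d). ∎

**Remark 3.2.** The class of $\kappa$ modulo $p^i$ depends only on $\beta$ modulo elements of valuation greater than $i+1/(p-1)$. When the precision in (d) exceeds $i+1/(p-1)-s$, this class is therefore independent of $E'$ up to a unit. We may then test it on one convenient curve $E^*$. The hypothesis of (d) holds every time we use it.

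We write $\bar\kappa=\kappa\bmod p$. It has trace zero because $\det\rho=\det\rho'$.

**Lemma 3.3.** *Let $M^+=\{\tau\in T\otimes T:v(\beta(\tau))>p/(p-1)\}$. We can choose $\psi$ so that $\bar\kappa$ vanishes on $M^+$. Suppose $v(\beta(\tau))=p/(p-1)$ and $\sigma\tau\equiv\chi(\sigma)\tau\pmod{M^+}$ for all $\sigma$. Then $\sigma\mapsto\bar\kappa_\sigma(\tau)$ is a nontrivial unramified character.*

*Proof.* Changing $\tilde f_0$ replaces $Q$ by any $p$-th root of $\exp\beta$, so we may assume $Q(M^+)\subset U_0$. Write $Q(\tau)=1+\varpi R$ with $\varpi^{p-1}=-p$. Then $R^p-R\equiv\beta(\tau)/\varpi^p\pmod{\mathfrak m}$. The right side is nonzero and invariant, so it lies in $\mathbb F_p^\times$. The character is $\sigma\mapsto\sigma R-R\bmod\mathfrak m$. ∎

**Lemma 3.4.** *If $E[p^{g+1}]\simeq E'[p^{g+1}]$, then $\mathrm{Tr}(\bar\kappa\rho)=0$. If moreover $\mathrm{End}_GE[p]=\mathbb F_p$, then $\bar\kappa$ is a coboundary. Conversely, if $\kappa$ is a coboundary modulo $p^i$ with $i\le g$, then $\psi\bmod p^g$ lifts to an isomorphism $E[p^{g+i}]\simeq E'[p^{g+i}]$.*

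*Proof.* Compare traces for the first assertion. For the second, the given isomorphism is a scalar multiple of $\psi(1+p^gX)$ for some $X$. Such a map is equivariant modulo $p^{g+i}$ exactly when $\kappa\equiv X-\rho X\rho^{-1}\pmod{p^i}$. ∎

We call a potentially supersingular curve *abelian* if its Weil representation has abelian image.

**Lemma 3.5.** *If $E$ is abelian and $E'$ has the same unfiltered module, then $V_p(E)\simeq V_p(E')$.*

*Proof.* The Weil group acts on $\bar F$ through a quadratic subfield $M$ of $\mathrm{End}(\bar F)[1/p]$, so $M$ acts on the unfiltered module. The Galois-stable filtrations are the $\mathbb Q_p$-lines in a one-dimensional $M$-vector space, and $M^\times$ permutes them transitively. ∎

## 4. Potentially ordinary reduction

Here $T$ is an extension of a character $\lambda$ by $\chi\lambda^{-1}$. On inertia, $\lambda$ has order $e$. On a Frobenius element it is the unit root of an elliptic curve over $\mathbb F_p$. The extension class is the Kummer class of the Serre–Tate parameter [Ka2]
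$$q\in M=\{q\in U:\sigma q=q^{\lambda(\sigma)^2}\text{ for all }\sigma\},$$
and every element of $M$ occurs. We have $d(E,E')=0$ if $\lambda\ne\lambda'$, and otherwise $d(E,E')=\sup_{a\in\mathbb Z_p^\times}v(q'-q^a)$.

For odd $p$, the elements of $M$ lie in a field of ramification index at most $(p-1)/2$, so $M\subset U_0$. For $p=2$ they are unramified and fixed by Frobenius modulo $4$, so $M\subset\pm U_0$. Hence $M^{p^n}=M\cap U_0^{p^n}$. Since $U$ is $p$-divisible, the Kummer map is injective on $M/M^{p^n}$.

**Proposition 4.1.** *Theorem 1.1 holds if both curves are potentially ordinary.*

*Proof.* By the above, $d>n+1/(p-1)$ means that $\lambda=\lambda'$ and that there is an upper triangular isomorphism modulo $p^n$. Let $\phi=(\phi_{il})$ be any isomorphism. The entry $\phi_{21}$ is a homomorphism from $\chi\lambda^{-1}$ to $\lambda'$.

Let $p$ be odd. On inertia, $\lambda\lambda'$ has order dividing $12$ and $\chi\bmod p^n$ has larger order, so $\phi_{21}$ is not a unit. Hence $\lambda\equiv\lambda'\pmod p$. Since $\chi\bmod p$ is not a square, $\phi_{21}=0$. So $\lambda\equiv\lambda'\pmod{p^n}$, and the Hasse bound gives $\lambda=\lambda'$.

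Let $p=2$. On inertia $\lambda\lambda'=\pm1$, so $2^{n-2}\mid\phi_{21}$. Thus $\lambda\equiv\lambda'\pmod4$, which forces $\lambda=\lambda'$ because $\lambda/\lambda'$ is quadratic. Then $2^{n-1}\mid\phi_{21}$. If $\phi_{21}\ne0$, comparing the lower right entries of $\phi\rho$ and $\rho'\phi$ shows that $G$ acts trivially on $E[2]$. We can then remove $\phi_{21}$ by an automorphism $1+2^{n-1}X$. ∎

In §5–§7, $E$ is potentially supersingular. The implication from $d>n+c(E)$ to $E[p^n]\simeq E'[p^n]$ follows from Proposition 3.1(a).

## 5. The case $p\ge5$

**Lemma 5.1.** *Let $p$ be odd and $1\le g<\infty$. Then $E[p^{g+1}]\not\simeq E'[p^{g+1}]$ in each of the following cases:*

*(a) $h=p/(p+1)$, $12\mid(p+1)v(\Delta)$, and $d_\iota-g\in\{\frac13,\frac12,\frac23\}$ is a $p$-adic unit;*

*(b) $1/p\le h<p/(p+1)$ and $d_\iota-g=h$.*

*Proof.* (a) The leading term of $\eta$ is injective on $E[p]$. So inertia acts through the tame character of exponent $v(\eta)$. It has level two, since $(p-1)v(\eta)\equiv h-(d_\iota-g)\not\equiv0\pmod{\mathbb Z}$. Hence $K=\mathbb Q_p(E[p])$ is tame and $\mathrm{End}_GE[p]=\mathbb F_p$.

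For primitive $x$, the element $\beta(x\otimes x)$ is $G_K$-invariant to precision $1$. Since $s>2/(p-1)$, (AS) shows that it lies in $K$ up to an error of valuation greater than $p/(p-1)$. Its valuation $s$ is a $p$-adic unit less than $p/(p-1)$, so the corresponding unit of $K$ is not a $p$-th power. Thus $\bar\kappa|_{G_K}\ne0$, and Lemma 3.4 applies.

(b) Take a basis with $e_1$ canonical. By Proposition 3.1(c), $e_1\otimes e_1\in M^+$ and Lemma 3.3 applies to $e_1\otimes e_2$. So $\bar\kappa$ is upper triangular with diagonal $(\upsilon,-\upsilon)$, for a nonzero character $\upsilon$. The diagonal characters $\chi_1,\chi_2$ of $E[p]$ differ, as their product is not a square. Hence $\mathrm{Tr}(\bar\kappa\rho)=\upsilon(\chi_1-\chi_2)\ne0$. ∎

**Proposition 5.2.** *Theorem 1.1 holds for $p\ge5$.*

*Proof.* We have $e\mid p+1$. Inertia acts on $\bar F$ through $\mu_e\subset\mathbb Z_{p^2}^\times$, by a character determined by $v(\Delta)\bmod12$. We choose the coordinate $u$ so that $\mu_e$ acts linearly. Then $u=0$ or $v(u)\equiv v(\Delta)/6\pmod{\mathbb Z}$, and likewise for the difference of two fixed points.

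There are two cases. Either $h=p/(p+1)$ and $E[p]$ is irreducible, or $h\in\{\frac13,\frac12,\frac23\}$ and the canonical subgroup is the only stable line. In the second case $E_1$ is of the same kind. In neither case is there a stable cyclic subgroup of order $p^2$.

Suppose $E[p^n]\simeq E'[p^n]$. We claim that $E'$ is potentially supersingular, $h'=h$ and $v(\Delta')\equiv v(\Delta)\pmod{12}$. If $n=1$, then $p\ge17$ and both curves acquire good reduction with ramification index $12<p-1$, so this follows from [Ra]. If $n\ge2$, then $E'$ is not potentially ordinary by the previous paragraph, and Lemma 2.2 applies. This settles the irreducible case. In the reducible case it gives $(h-h')\frac{p+1}{p-1}\in\mathbb Z$, so $h=h'$ and the claim follows.

A fixed Frobenius element acts on $\bar F$ and $\bar F'$ by elements of reduced norm $p$, which we may take to normalise $\mathbb Z_{p^2}$ nontrivially. By Hilbert 90 they are conjugate under $\mathbb Z_{p^2}^\times$, so there is a marking. If $e\le2$, Lemma 3.5 and irreducibility give $T\simeq T'$.

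Let $e\ge3$. In the irreducible case $v(u),v(u')>1$, so $g\ge1$. In the reducible case, canonical points satisfy $(P/P')^{p-1}\equiv u'/u\pmod{\mathfrak m}$. The canonical subgroups are isomorphic, so $P/P'$ reduces into $\mathbb F_p^\times$. Hence $d_\iota>h$, so $d_\iota\ge h+1$ and again $g\ge1$. Lemma 5.1 now gives $g\ge n$. ∎

## 6. The case $p=3$

Put $k=v(j-1728)$. Then $h=\min(k/6,3/4)$. Also $v(\Delta)\equiv k\pmod2$ and $v(\Delta)\equiv-v(j)\pmod3$, when these valuations are finite. For $k\ge5$ all values of $t$ have valuation $3/2$, so $E[3]$ is irreducible. A stable non-canonical line can exist only for $k=3$, and its quotient has $k=1$.

For $k\le4$, a unique quadratic twist of $E$ has the form
$$y^2+a_1xy+a_3y=x^3\tag{6.1}$$
with $(0,0)$ canonical. This subgroup has $t=a_1^3/a_3-27$, of valuation $6-k$. We have $\Delta=a_3^4t$, and $\Delta(E_1)\equiv a_3$ modulo cubes. The other three subgroups have algebra $B=\mathbb Q_3[\Delta^{1/3}]$ and coordinate $t(\xi-1)^4/9$, where $\xi=a_1a_3\Delta^{-1/3}$ is the Hesse parameter:
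$$\xi^3=1+27/t,\qquad j=27\xi^3(\xi^3+8)^3/(\xi^3-1)^3.$$

**Lemma 6.1.** *Let $k\le5$ and $j^*\in\mathbb Q_3$. If $j\neq0$ and $v(j^*/j-1)>k/2$, there is a curve $E^*$ with invariant $j^*$ and a marking with $d_\iota=v(j^*/j-1)+v(j)/3-k/2$. If $v(j)>3$, there is a curve $E_0$ with invariant $0$ and a marking with $d_\iota=v(j)/3-1/2$.*

*Proof.* Use the Legendre parameter $\lambda$ on the disc, so that $v(j-j^*)=\sum_{\gamma\in S_3}v(\lambda^*-\gamma\lambda)$. For $\gamma\ne1$, the value $v(\lambda-\gamma\lambda)$ is $v(j)/3$ twice and $k/6$ three times. So in both cases the fibre has a unique point closest to $\lambda$, at the stated distance. This point is fixed by $G$. ∎

Suppose $E$ has the form (6.1) and these markings have depth at least $1$. Then Proposition 3.1(a) and Lemma 2.3 determine the twists: $E^*$ has the form (6.1), and $E_0$ is $y^2+\Delta y=x^3$. Consequently:

**(∗)** *Two curves (6.1) with $k\le3$ admit a marking of depth at least $1$ if $j'/j\equiv1\pmod9$, or if $v(j),v(j')\ge5$ and $\Delta'/\Delta$ is a cube.*

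**Proposition 6.2.** *Theorem 1.1 holds for $p=3$.*

*Proof.* Let $\phi:E[3^n]\simeq E'[3^n]$ with $n\ge3$.

*Step 1: discrete invariants.* Suppose $E$ has a stable cyclic subgroup of order $9$. In the corresponding chain of two isogenies, the middle curve has $k=3$, and one end has $k=1$ and so $3\nmid v(\Delta)$. Potentially ordinary curves have $3\mid v(\Delta)$. By Lemma 2.3, $E'$ is therefore potentially supersingular. Such a subgroup exists for $k=1$ and does not exist for $k=2$.

For $k\le4$, the possible pairs $(k,v(\Delta)\bmod6)$ are
$$(1,5),\ (2,4),\ (3,1),\ (3,3),\ (3,5),\ (4,0).$$
The module $E[27]$ determines $k+v(\Delta)\bmod12$ by Lemma 2.2, and whether $3\mid v(\Delta)$. With the previous remark, this gives $k=k'$ or $k,k'\ge5$. In both cases $v(\Delta)\equiv v(\Delta')\pmod{12}$.

For $k\le4$, the map $\phi$ preserves canonical subgroups. Indeed, if there are two stable lines, only the canonical quotient has $3\mid v(\Delta)$. So a common twist puts both curves in the form (6.1).

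*Step 2: $k\ge5$.* If $v(\Delta)$ is even, a common twist gives both curves good reduction. By [Ra] their traces agree, so $T\simeq T'$ by Lemma 3.5 and irreducibility.

Let $v(\Delta)\equiv3\pmod6$. By Lemma 5.1(a) it suffices to find a marking of depth at least $1$. If $k,k'\ge7$, then $e=4$ and the argument of §5 provides one. So let $k=5$ and write $j-1728=3^5J$.

The algebra of subgroups is a totally ramified quartic field. It has the uniformiser $y=(t^2+18t-27)/27$, with $y^2=Jt/3$. Then $y^4\equiv3J^2(1+y)\pmod{y^6}$, so $y\equiv y_0+y_0^2\pmod{y^3}$ with $y_0^4=3J^2$. The logarithm of $t^2/27=1+y-2y^2/J$, truncated modulo $y^3$, is
$$y_0+(J+2)y_0^2.$$
For $k'\ge7$ the corresponding expression has no linear term. Cubes of principal units are $1$ modulo $y^3$, so by Lemma 2.3 the expression for $E'$ is $m$ times that for $E$. Hence $k'=5$ and $J'\equiv J\pmod3$.

Lemma 6.1 gives $E^*$ with invariant $j'$ and depth at least $1$. The curve $E'$ is $E^*$ or its unramified quadratic twist. In the second case $\psi^{-1}\phi$ acts on $E[3]\simeq\mathbb F_9$ as $\pm\sqrt{-1}$. This has determinant $1$ and induces the nontrivial automorphism of the quartic field. But $\psi$ preserves the leading term of $y$, since $y$ has no zero on the disc of depth at least $1$. We would get $y\equiv-y\pmod{y^2}$. So $E'=E^*$.

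*Step 3: $k=3$ and $3\mid v(\Delta)$.* By Lemma 5.1(b) it again suffices to reach depth $1$. Normalise $a_3\in\{1,4,7\}$ and $a_1=3r$, where $r\equiv0,-1\pmod3$. The six classes $(r\bmod3,a_3)$ have the following invariants modulo cubes.

| $(r,a_3)$ | $(0,1)$ | $(0,4)$ | $(0,7)$ | $(-1,1)$ | $(-1,4)$ | $(-1,7)$ |
|---|---|---|---|---|---|---|
| $(a_3,\Delta)$ | $(1,1)$ | $(4,4)$ | $(7,7)$ | $(1,7)$ | $(4,4)$ | $(7,1)$ |

By Lemma 2.3, $\phi$ raises the pair $(a_3,\Delta)$ to the power $m$. A curve of class $(-1,4)$ has a rational point of order $2$, with $x=-z^2$ and $z\equiv2\pmod3$ a root of $2z^3+a_1z^2-4$. The $2$-isogenous curve has class $(0,7)$, so we may discard $(-1,4)$.

The only remaining coincidence is between $(0,4)$ and $(0,7)$, with $m\equiv-1\pmod3$. Here $t,t'$ are cubes and $3\mid\xi,\xi'$, so Lemma 2.3 would give $9\in(1+3\mathcal O_B)B^{\times3}$. This is false, since the uniformiser $\pi=1+\sqrt[3]2$ of $B$ satisfies $\pi^3=3(1-\pi+\pi^2)$. So the classes agree and (∗) applies.

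*Step 4: $3\nmid v(\Delta)$.* This step uses only $n\ge2$, $k=k'$ and $v(\Delta)\equiv v(\Delta')\pmod3$. These give $m\equiv1\pmod3$. By Lemma 2.3, $R=(1-\xi')/(1-\xi)$ is a cube in the cubic field $B$, so $R\equiv\pm1\pmod3$. Both $\xi$ and $\xi'$ lie in $\mathbb Q_3\Delta^{-1/3}$, and $v(\xi)=v(j)/3-1$. Hence either $v(j)\le4$ and $\xi'/\xi\equiv1\pmod3$, or $v(j),v(j')\ge5$. By (∗) there is a marking of depth $g\ge1$.

Suppose $g<n$. Since $E[3]$ is nonsplit with distinct characters, $\bar\kappa$ is a coboundary. We use Lemma 6.1 to choose a test curve $E^*$ of depth exactly $1$:

- for $v(j)\le4$, take $\xi^*=4\xi$;
- for $v(j)=5,7$, take $E^*=E_0$;
- for $v(j)\ge8$, take a curve with the same $a_3$ and $v(j^*)\in\{5,7\}$.

The precision in Proposition 3.1(d) is at least $2/3$ for both $E'$ and $E^*$. With $R^*=(1-\xi^*)/(1-\xi)$ we have:

| $(k,v(\Delta)\bmod 6)$ | $(1,5)$ | $(2,4)$ | $(3,5)$ | $(3,1)$ |
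|---|---|---|---|---|
| $s$ | $1$ | $1$ | $4/3$ | $2/3$ |
| $R^*$ | $\equiv4\bmod3^{5/3}$ | $\equiv4+3/\xi\bmod3^{5/3}$ | $v(R^*-1)=4/3$ | $v(R^*-1)=2/3$ |

In the first three cases Remark 3.2 shows that $\bar\kappa^*$ is a coboundary, so $R^*$ is a cube by Lemmas 3.4 and 2.3. But for a uniformiser $\pi$ of $B$, the cubes of principal units modulo $3^{5/3}$ are $1$ and $1\pm(\pi^3+3\pi)$. This excludes the first and third cases.

In the second case, $\pi=1/\xi$ must satisfy $\pi^3\equiv3\pmod9$, which means that $\Delta$ is a square. Then $G$ acts on $E[2]$ through $C_3$. So the Weil group centralises the inertia element of order $3$, and $E$ is abelian. By Lemma 3.5, $V_3(E)\simeq V_3(E')$. This representation has two classes of lattices, with $k=2$ and $k=4$, so $T\simeq T'$.

In the fourth case $v(\beta(e_1\otimes T))\ge7/6$ for canonical $e_1$. So the argument of Remark 3.2 applies to the restriction of $\bar\kappa^*$ to the canonical subgroup $C$, and this restriction is a coboundary. As $\bar\kappa^*$ has trace zero, it comes from $H^1(G,\mathrm{Hom}(E[3]/C,C))=\mathbb Q_3^\times/\mathbb Q_3^{\times3}$. It therefore dies over some $\mathbb Q_3(\sqrt[3]a)$. Lemma 2.3 over that field gives
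$$R^*\in\mathbb Q_3^\times B^{\times3}\subset(1+3\mathcal O_B)B^{\times3},$$
contradicting $v(R^*-1)=2/3$.

*Step 5: $k=4$.* The curves $E_1,E_1'$ have $k=2$ and isomorphic $3^{n-1}$-torsion. Step 4 gives $d(E_1,E_1')\ge n-1/3$. Their canonical quotients are $E$ and $E'$, so Lemma 2.1 gives $d(E,E')\ge n>n+c(E)$. ∎

## 7. The case $p=2$

Now put $k=v(j)>0$, so that $h=\min(k,8)/12$. For $k\le7$, let $\Delta_1=\Delta(E_1)$.

### 7.1. Isogenies

**Lemma 7.1.** *Label each curve by $k$, with the square class of $\Delta$ as a subscript where needed, and let $*$ denote a curve with $k\ge11$ and $\Delta\sim5$. The graph of stable lattices in $V_2(E)$ up to homothety is one of the following:*

- *a single vertex, with $k\ge8$;*
- *one edge, with ends $\{*,4\}$, $\{5,7\}$ or $\{6,6\}$;*
- *a vertex $4_1$ joined to $*,\,2_5,\,2_{-1}$;*
- *a vertex $6_1$ joined to $6,\,3,\,3$;*
- *a vertex $4_1$ joined to $*,\,2_{-5},\,2_1$, the last being joined to two vertices $1$.*

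*Proof.* For the point $(0,0)$ on $y^2=x(x^2+ax+b)$ we have $w=a^2/b-4$ and $\Delta\sim a^2-4b$. The quotient has discriminant $\sim b$, and the dual isogeny has coordinate $16/w$.

For $k\ge8$ all values of $w$ are units. A rational one forces $k\ge11$ and $\Delta\sim1+4/w\sim5$. For $k\le7$ the canonical point has $v(w)=8-k$, and the others have $v(w)=(k-8)/2$. So $E_1$ has label $2k$ for $k\le3$, label $*$ for $k=4$, and label $12-k$ for $k\ge5$.

A vertex has three neighbours exactly when $\Delta\sim1$. Then $k$ is even and the discriminants of the neighbours have product $\sim-1$. For $k=6$ we have $\Delta\Delta_1\sim a^2/4b-1$. This is $\sim-1$ or $-5$ when $v(\Delta)$ is even, so $\Delta$ and $\Delta_1$ are not both squares. The list follows. ∎

The same formulas give the following facts. For $k\le5$, $v(\Delta)\equiv k\pmod 2$. For $k=7$, $\Delta\sim-1$ or $-5$. For $k=6$, $\Delta\Delta_1\sim5$ if and only if $j\equiv64\pmod{512}$. Finally, $\varepsilon(E)=1$ if and only if $k\in\{2,4,6\}$ and either $\Delta\sim5$ or $(\Delta,\Delta_1)\sim(-5,1)$.

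Applying Hensel's lemma to $j=(t+27)(t+3)^3/t$, and using that the property is invariant under $2$-isogeny, we see that $E$ has a rational $3$-isogeny exactly when
$$k\ge13,\qquad\text{or}\qquad j\equiv3\cdot2^8\ (\mathrm{mod}\ 2^{10}),\qquad\text{or}\qquad k=4\text{ and }\Delta\sim-1,-5.\tag{7.1}$$

**Lemma 7.2.** *If $e\le2$ or $j\equiv64\pmod{512}$, then $E$ is abelian. If in addition there is a marking and $E[2]\simeq E'[2]$, then $T\simeq T'$.*

*Proof.* For $e\le2$ this follows from Lemma 3.5, as $E[2]$ is irreducible. In the second case $j=J^3$ with $J\equiv4\pmod{32}$. The $x$-coordinates of $E[3]$ generate the field of $\mu_3$ and the square roots of $c_4-12\zeta\Delta^{1/3}$, for $\zeta$ a primitive cube root of unity. The norm of this element is $\sim J^2+12J+144\sim-3$, so the field is cyclic of degree $4$. Hence $G$ acts on $E[3]$ through an abelian group. Commutators lie in inertia, whose image in the Weil representation acts faithfully on $E[3]$. So $E$ is abelian. Its two lattices are distinguished by $\Delta_1\sim5\Delta$. ∎

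### 7.2. Differences of roots

Write $E:y^2=f(x)=x^3+ax+b$ and $A=\mathbb Q_2[\theta]=\mathbb Q_2[x]/f$. Put $D_1=\theta_2-\theta_3$, and define $D_2,D_3$ cyclically. Then $w_1=-D_1^2/D_2D_3$, so $-w=1+3a/f'(\theta)$.

An isomorphism $E[2]\simeq E'[2]$ defines $\delta=(D_i'/D_i)_i\in A^\times$, with $w'/w=\delta^3/\mathrm N\delta$. Put
$$\mu=\min_{i,l}v(\delta_i/\delta_l-1).$$
Suppose the first point is non-canonical, and let $\lambda=-D_2/D_3$. Then $w_1=(\lambda-1)^2/\lambda$ has valuation at most $0$. It follows that, whenever $\mu>0$,
$$\mu=v(\lambda'/\lambda-1)=v(w_1'/w_1-1).\tag{7.2}$$

The next lemma is a weak form of Chen's equations for the twists of $X(8)$ [Ch]. Let $K_4=\mathbb Q_2(E[4])=\mathbb Q_2(E[2],\sqrt{-1},\sqrt{D_i})$.

**Lemma 7.3.** *If the isomorphism lifts to $E[4]$ with multiplier $m$, then $\delta\in\Delta^{(m-1)/2}A^{\times2}$. In that case $\delta\in\mathbb Q_2^\times\gamma^2$, where $\gamma=1$ or $\gamma=r^2-a-2r\theta-2\theta^2$ with $r\in\mathbb Q_2$. If it lifts to $E[8]$, each $\gamma_i$ is a square in $K_4$.*

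*Proof.* The $\sqrt{D_i}$ are modular forms of level $4$, which gives the case $m=1$ as in Lemma 2.3. For $m=3$, compose with the isomorphism $E[4]\simeq E^\Delta[4]$ of [Ch, Lemma 3.1]. The relation $\sum\delta_iD_i=0$ says that $\gamma^2$ has no $\theta^2$ term, and this gives the form of $\gamma$.

Let $\gamma\neq1$, $S_3^2=D_3$ and $S_2^2=-D_2$. A half $P$ of $(\theta_1,0)$ has $x(P)-\theta_2=S_3(S_3+S_2)$. By $2$-descent, its square class in $K_4$ is determined by $E[8]$. This class does not depend on the sign of $S_2$. So $\gamma_3R$ is a square in $K_4$, where $R=(\gamma_3S_3+\gamma_2S_2)/(S_3+S_2)$.

Let $\bar R$ be obtained by changing the sign of $S_2$. Then $R\bar R=\gamma_1^2$, and
$$(R-\gamma_1)^2/R=R+\bar R-2\gamma_1=-2\sum\gamma_iD_i/D_1=(2S_2S_3)^2.$$
So $R$, and hence $\gamma_3$, is a square. The other indices are symmetric. ∎

**Lemma 7.4.** *If $\mu>2$ and $\delta\in A^{\times2}$, there is a marking, induced by an isomorphism of the reduced curves, with $d_\iota=\mu+c(E)$ and with $\psi$ lifting the given isomorphism. Every marking of depth at least $2$ induced by an isomorphism of the reduced curves arises in this way.*

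*Proof.* Use the universal deformation $y^2+uxy+y=x^3$. Its points of order $2$ have $x=-1/z^2$, where
$$u=z^2-2/z,\qquad16w=z^9(z^3-8)/(z^3+1).$$
A non-canonical point has $v(z)=h/2$. Replace $z$ by $z(1+\tau)$, with $v(\tau)>2-3h/2$. In both formulas the term linear in $\tau$ dominates, and
$$v(w'/w-1)=v(\tau)+3h/2,\qquad v(u'-u)=v(\tau)+1-h/2.$$
By (7.2), $u'\mapsto\lambda'$ is a bijection from the disc $v(u'-u)>2+c(E)$ onto the disc $\mu>2$, with $v(u'-u)=\mu+c(E)$. It commutes with the Galois actions twisted by $E$, so fixed points correspond. This proves the lemma up to a quadratic twist of $E'$. By Proposition 3.1(a) and Lemma 7.3, the correct twist is the unique one for which $\delta$ is a square. ∎

### 7.3. Congruent curves are close

For $k\ge8$, a quadratic twist gives $b\in\{1,2,4\}$ and $a\in b\mathbb Z_2$, with $k=8+3v(a)-2v(b)$. For $b=1$ the algebra $A$ is unramified. For $b=2,4$ it is $\mathbb Q_2(\pi)$ with $\pi^3=2$. The curves with $e\le2$ are the twists of those with $b=2$ and $4\mid a$.

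**Proposition 7.5.** *If $E[16]\simeq E'[16]$, there is a marking of depth at least $2$.*

*Proof.* By Lemma 7.1 there is no stable cyclic subgroup of order $16$, so $E'$ is potentially supersingular. By symmetry, assume $k\ge k'$. If $E$ has a rational $3$-isogeny, we use it to arrange $m\equiv1\pmod4$. By Lemmas 7.3 and 7.4 it suffices to prove $m\equiv1\pmod4$ and $\mu>2$. We use throughout that
$$w'/w\in w^{m-1}A^{\times8}.\tag{7.3}$$

*Case $k\le7$.* By (7.3), the $2$-adic order of $v(w)\bmod8$ is preserved at each rational point. So canonical points correspond, and $k,k'$ lie in the same one of the sets $\{4\}$, $\{2,6\}$, $\{1,3,5,7\}$. The module $E[16]$ also determines the graph of Lemma 7.1, labelled by discriminants modulo squares. Inspection of the list gives $k=k'$.

Taking valuations in (7.3) at the canonical point gives $m\equiv1\pmod4$ if $k\ne4$. If $k=4$ and $A$ is unramified, use a point with $v(w)=-2$. The remaining case is covered by (7.1).

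Thus $w'/w$ is the fourth power of a unit. Take the first point canonical. Then $D_2/D_3\equiv D_2'/D_3'\equiv-1\pmod{\mathfrak m}$ and $\delta_1^2/\delta_2\delta_3\in\mathbb Z_2^\times$, so $\mu>0$. In an extension of $\mathbb Q_2$ of degree at most $2$, fourth powers of principal units lie in $1+4\mathfrak m$. So $\mu>2$ by (7.2).

*Case $k\ge8$.* We first show that $r\in a+2\mathbb Z_2$ cannot occur in Lemma 7.3. Modulo squares of $K_2=\mathbb Q_2(E[2])$, each $\gamma_i$ is $\pm$ a product of some of the $D_l$.

- If $b=1$, the $D_l$ are units and $K_2$ is unramified. But some $\gamma_i$ would have valuation $1$.
- If $b=2$, then $v(\gamma)\in\{1,5/3\}$, so the number of factors $D_l$ is odd. Taking norms from $K_2$ to $\mathbb Q_2$ would make $-\Delta\sim3$ a square.
- If $b=4$, then $-1$, the $D_l$ and all squares have the form $\pi^{2i}\zeta(1+O(\pi^2))$ with $\zeta\in\mu_3$. But $\gamma$ would have valuation $7/3$ or equal $4(1+\pi+O(\pi^2))$.

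Since $\gamma^2=(r^2-a)^2-8br-4f(r)\theta$, we conclude that $\delta\in\mathbb Q_2^\times(1+\alpha\theta)$ with $\alpha\in4\mathbb Z_2$. Hence $w'/w\equiv1+\alpha\theta\pmod8$. For $b=2,4$ this gives $\mu>2$. For $b=1$ it does so too once $m\equiv1\pmod4$, because fourth powers of principal units are then $1$ modulo $8$.

It remains to exclude $m\equiv3\pmod4$ when (7.1) fails.

If $k=9$ or $10$, then $v(w^{m-1}-1)$ is $2/3$ or $4/3$, whereas eighth powers of units are $1$ modulo $4$. This contradicts (7.3).

If $k=11$, or $k=8$ and $a\equiv1\pmod4$, write $-w=\zeta(1+2y)$ with $\zeta$ of odd order. Then (7.3) requires $y^2+y\in\mathbb F_2\theta$ modulo $2$. For $k=11$ we have $y\equiv\theta$, so this fails. For $k=8$, the element $-w$ is a square times $-f'(\theta)$, and $-f'(\theta)\equiv\theta^2-1\pmod4$. So $y\equiv1/(\theta+1)$ and $y^2+y\equiv\theta^2$, and it fails again.

If $k=12$, Lemmas 7.4 and 7.2 give $T_2(E'^\Delta)\simeq T$. Hence $E[16]\simeq E^\Delta[16]$, with multiplier $3$ modulo $4$ by Lemma 7.3. By (7.3), $w$ or $-w$ is a square. But $\mathrm Nw=-1$ and $-w\equiv1+2\theta\pmod4$, while a square $z$ with $v(z-1)=4/3$ is congruent to $1+2\theta+2\theta^2$ modulo $4$. ∎

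### 7.4. The exact level

**Proposition 7.6.** *Suppose $E$ is not one of the curves of Lemma 7.2, and let $\iota$ be a marking of depth $2\le g<\infty$. Then $E[2^n]\simeq E'[2^n]$ if and only if $n\le g+\varepsilon(E)$.*

*Proof. Step 1: $k\ge8$.* The precision in Proposition 3.1(d) is at least $1$. For $b=1,2,4$ we have $s=2,\frac43,\frac53$ respectively.

Let $b=1$, and scale $\eta$ to have valuation $0$. Its reduction $\bar\eta$ is injective on $E[2]$, and $\beta/4$ reduces to $\bar\eta\otimes\bar\eta$. A Frobenius element $\sigma$ generates the image of $G$ in $\mathrm{Aut}\,E[2]$. So $\tau=\sigma e_1\otimes e_2-\sigma e_2\otimes e_1$ is invariant modulo $2$. With $\eta_i=\bar\eta(e_i)$, the reduction of $\beta(\tau)/4$ is $\eta_1\eta_2(\eta_1+\eta_2)\ne0$. By Lemma 3.3, $\mathrm{Tr}(\bar\kappa_\sigma\rho(\sigma))=\bar\kappa_\sigma(\tau)\ne0$. So the traces of $\rho$ and $\rho'$ differ modulo $2^{g+1}$.

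For $b=2,4$ we have $\mathrm{End}_GE[2]=\mathbb F_2$, and we show that $\bar\kappa$ is not a coboundary.

Let $b=4$ and let $x\in T$ be primitive. Then $\eta(x)^2$ is $G_{K_2}$-invariant to precision $2$. By (AS), $\beta(x\otimes x)$ equals an element of $K_2$ to precision $1$. A unit $z\in K_2$ with $v(z-1)=5/3$ is not a square, so $\bar\kappa|_{G_{K_2}}\ne0$.

Let $b=2$, so $v(a)=1$. By Remark 3.2 we may test on the curve with $\delta=\gamma^2$ and $r=1$, which has $\mu=7/3$ and depth $2$. If $\bar\kappa$ were a coboundary, Lemmas 3.4 and 2.3 would make $\delta^3/\mathrm N\delta$ a fourth power, so $\gamma\in\mathbb Q_2^\times A^{\times2}$. But $\gamma\equiv-(1+\theta^2)^2(1+2\theta^2)\pmod4$, and a unit $z$ with $v(z-1)=5/3$ does not lie in $\mathbb Q_2^\times A^{\times2}$.

*Step 2: the cocycle for $k\le7$.* Take $e_1$ canonical and put $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Let $[z]:G\to\mathbb F_2$ be the character of $\mathbb Q_2(\sqrt z)$. Proposition 3.1(c) and Lemma 3.3 give three cases.

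1. If $k\le5$, or $k=6$ and $v(\Delta)$ is even, then $s=2$ and $\bar\kappa=[5]N$.
2. If $k=6$ and $v(\Delta)$ is odd, then $s=3/2$ and $\bar\kappa$ is upper triangular with diagonal entries $[5]$.
3. If $k=7$, then $s=3/2$ and the lower left entry of $\bar\kappa$ is $[5]$.

An isomorphism modulo $2^{g+1}$ is $\psi\phi$, where $\phi$ is not scalar because $\bar\kappa\ne0$. Write $\phi$ as a scalar plus $2^iX$, with $i\le g$ and $X=\left(\begin{smallmatrix}x&y\\z&0\end{smallmatrix}\right)\not\equiv0\pmod2$. Equivariance reads
$$\rho X-X\rho\equiv2^{g-i}\kappa\rho\phi\pmod{2^{g-i+1}}.\tag{7.4}$$

*Step 3: $\Delta\sim1$.* We are in case 1, and $i<g$. Let $\Delta_2$ be the discriminant of the quotient by $e_2$. Then
$$\tfrac12(\rho X-X\rho)\equiv\begin{pmatrix}y[\Delta_1]+z[\Delta_2]&x[\Delta_2]+y[-1]\\x[\Delta_1]+z[-1]&y[\Delta_1]+z[\Delta_2]\end{pmatrix}\pmod2,\tag{7.5}$$
and this must be $0$ or $[5]N$. By Lemma 7.1, either $v(\Delta_2)$ is odd or $\Delta_1\sim5$. So the off-diagonal entries force $x$, then $y$ and $z$, to be even. This is a contradiction.

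*Step 4: $\Delta\not\sim1$.* Let $H=\ker[\Delta]$. If $i=g$, then $\bar\kappa|_H=0$. If $i<g$, then $X\equiv N\pmod2$, and on $H$ we have
$$\rho X-X\rho\equiv2([\Delta_1]I+[-1]N)\pmod4.$$

Suppose $i\le g-2$. Then $\Delta\sim-1$ and $\Delta_1\sim\pm1$. So $k\in\{2,6\}$, $\Delta_1\sim1$, and we are in case 1. By Lemma 7.1 we may take $e_1$ to generate a stable subgroup of order $4$ whose quotient has discriminant $\Delta_3\not\sim\pm1$. Then $\rho_{21}\equiv4[\Delta_3]\pmod8$. The upper left entry of (7.4) gives $z\rho_{12}\equiv\rho_{21}\pmod8$. Hence $4\mid z$, and $[\Delta_3]$ vanishes on $H$, a contradiction.

Thus either $i=g$ and $\bar\kappa|_H=0$, or $i=g-1$ and $\bar\kappa|_H=[\Delta_1]I+[-1]N$. This is impossible in case 3. In case 2 it forces $\Delta_1\sim5\Delta$, which we have excluded. In case 1 it forces $\varepsilon(E)=1$.

Conversely, if $\Delta\sim5$, then (7.4) holds with $i=g$ and $X=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. If $(\Delta,\Delta_1)\sim(-5,1)$, it holds with $i=g-1$ and $X=\left(\begin{smallmatrix}2&1\\0&0\end{smallmatrix}\right)$.

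*Step 5: $\varepsilon(E)=1$.* Suppose $E[2^{g+2}]\simeq E'[2^{g+2}]$. Then $E_1[2^{g+1}]\simeq E_1'[2^{g+1}]$. By Lemma 2.1, the marking of $(E_1,E_1')$ has depth $g$ if $k=6$, and depth $g+1$ if $k=2,4$.

If $k=6$, then $\varepsilon(E_1)=0$, contradicting Steps 3 and 4. If $k=4$, Step 1 applied to $E_1$ shows that the traces differ modulo $2^{g+2}$.

Let $k=2$ and $\Delta\sim-5$. Apply Step 3 to $E_1$, with $e_2$ spanning the dual kernel modulo $2$. The three neighbours of $E_1$ have distinct discriminants, so $\psi$ respects this line. The given isomorphism then yields (7.4) for $E_1$, except that the lower left entry holds only modulo one less power of $2$. So (7.5) is either $0$, which was excluded, or has first row $(0,[5])$. Its two discriminants are now $5$ and $-5$. The first entry forces $y$ and $z$ to be even, and the second gives $x[-5]=[5]$, which is false.

Let $k=2$ and $\Delta\sim5$. Step 4 shows $i=g$, so $\kappa$ is a coboundary modulo $4$. Here $s=2$ and the precision in Proposition 3.1(d) exceeds $1$. By Remark 3.2 we may test on a curve $E^*$ with $\delta=1+\alpha\theta$ and $\mu=3$, which has depth $2$. We get $E[16]\simeq E^*[16]$. At a non-canonical point, $w$ lies in the unramified quadratic field and has valuation $-3$. So (7.3) forces $m\equiv1\pmod8$, and then $w^*/w\equiv1\pmod{16}$. This contradicts (7.2). ∎

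Propositions 7.5 and 7.6, together with Lemma 7.2, complete the proof of Theorem 1.1.

## 8. Counting the modules over $\mathbb Q_2$

We prove Theorem 1.2.

In the potentially ordinary case there are $8$ characters $\lambda$. By Hilbert 90, $M\simeq\{\pm1\}\times\mathbb Z_2$. The group $\mathbb Z_2^\times$ has $2(n+1)$ orbits on $M/M^{2^n}$, which gives (1).

The curves of Lemma 7.2 are the only abelian ones. Indeed, for any other curve, Lemma 7.4 and Proposition 7.6 give infinitely many nonisomorphic $T'$ with the same unfiltered module. For an abelian curve this would contradict Lemmas 3.5 and 7.1. By [CF, Table 1] there are $12$ supersingular representations with $e\le2$, and $8$ further abelian ones, which have $e=4$. They contain one and two classes of lattices respectively. By Theorem 1.1 and Lemma 7.2, these $28$ lattices remain distinct modulo $16$. This gives (2). The three families are disjoint because their unfiltered modules differ.

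Now let $E$ be nonabelian and let $\iota$ be a marking. The equivariant homomorphisms between the reduced curves form a group of rank one, whose $2$-adic completion is $\mathbb Z_2\iota$. A generator is a cyclic isogeny of odd degree, and its kernel lifts to a stable subgroup of $E$. Commutators in the Weil group are automorphisms of the reduced curve that fix this kernel pointwise. A nontrivial automorphism $\gamma$ has $\deg(1-\gamma)\le4$, so the degree is $1$ or $3$. A rational subgroup of order $3$ is unique, since otherwise $E$ would be abelian.

So after at most one $3$-isogeny, we may take $\iota$ to come from an isomorphism of the reduced curves. By Lemma 7.4, the condition of Theorem 1.1 becomes $\mu>n-\varepsilon$ with $\delta$ a square. Equivalently, $E'$ has a model with $\delta=1+\alpha\theta$ and $\mu>n-\varepsilon$. Returning this model to the form of Table 1 leaves $D$ and $b$ unchanged, and affects $a$ as follows. In the first two rows the first point is the canonical one.

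- In the first row $a'/a=w_1'(w_1+4)/w_1(w_1'+4)$, which gives $v(a'-a)=\mu+1+v(a)$.
- In the second row $a'=-(\delta_3\theta_2+\delta_2\theta_3)/\sqrt{\delta_2\delta_3}$, where $\theta_2,\theta_3$ are the roots of $x^2+ax+b$. This gives $v(a'-a)=\mu+1+v(b)/2$.
- In the third row $a'-a$ has leading term $\alpha(4a^3+27b^2)/9b$. Here $\mu=v(\alpha)+v(b)/3$ for $k\ge8$, and $\mu=v(\alpha)+1/2$ for $k=7$.

Since $v(a'-a)$ is an integer, these are the congruences of Table 1.

We count residue classes in units of $2^n$. Classes with $\varepsilon=1$ merge in pairs. So do those satisfying (7.1): a curve and its $3$-isogenous curve lie in different residue classes, because the reduced curve has no equivariant endomorphism of degree $3$.

| Family | Classes before merging | With $\varepsilon=1$ | With (7.1) | Modules |
|---|---|---|---|---|
| $k=1,3,5$ | $48$ | $0$ | $0$ | $48$ |
| $k=2$ | $16$ | $8$ | $0$ | $12$ |
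| $k=4$ | $16$ | $4$ | $8$ | $10$ |
| $k=6$, nonabelian | $28$ | $6$ | $0$ | $25$ |
| $k=7$ | $8$ | $0$ | $0$ | $8$ |
| $k\ge8$, $b=1$ | $16$ | $0$ | $8$ | $12$ |
| $k=9$, $b=2$ | $4$ | $0$ | $0$ | $4$ |
| $k\ge10$, $b=4$ | $8$ | $0$ | $4$ | $6$ |

The last column sums to $125$. Adding (1) and (2) gives $125\cdot2^n+16n+44$. ∎
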